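\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\DeclareMathOperator{\sign}{sign}
\newcommand{\1}{\mathbf 1}
\newcommand{\he}{\hat\epsilon}

\begin{document}

\title{Tail Chain Approximation of a Hidden Time Series over Its Entire Excursion with an Application to GARCH Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehlert, Fiebig, Jan\ss en and Schlather showed that a hidden heavy-tailed Markov chain, conditioned on an observation exceeding $x$, converges weakly to a tail chain on every fixed time window. Under their assumptions we extend this result to windows that grow with $x$, measure the error relative to the size of the process, and determine the asymptotic failure probability of the best coupling. Under a mild rate condition, a transient tail chain whose past never vanishes reproduces the whole excursion above a level $b\to\infty$ with probability $L(b)/L(x)+o(1)$, where $L$ is the slowly varying part of the stationary tail. The rate condition cannot be weakened in general. For GARCH$(1,1)$ processes the approximation holds above any diverging level, and we find the exact time horizon at which it breaks down.

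\medskip\noindent
\textbf{Keywords} coupling $\cdot$ GARCH processes $\cdot$ hidden Markov model $\cdot$ regular variation $\cdot$ tail chain

\noindent
\textbf{Mathematics Subject Classification} 60G70 $\cdot$ 60J05
\end{abstract}

\section{Introduction}\label{s:intro}

In many models for financial returns, an extreme observation is one moment in a long period of high volatility that cannot be observed directly. To study such periods we use the framework of Ehlert, Fiebig, Jan\ss en and Schlather \cite{EFJS}. A hidden series $(Y_t)_{t\in\mathbb Z}$ and an observable series $(X_t)_{t\in\mathbb Z}$, both real-valued and stationary, satisfy
\begin{equation}\label{model}
Y_t=\Phi(Y_{t-1},\epsilon_t),\qquad X_t=\Psi(Y_t,\epsilon_{t+1},\dots,\epsilon_{t+s}),\qquad t\in\mathbb Z,
\end{equation}
for some $s\ge1$ and measurable maps $\Phi$ and $\Psi$. The innovations $\epsilon_t$ are i.i.d.\ with law $\mu$ on a space $\mathbb S$, which we take to be Polish, and $(\epsilon_u)_{u>t}$ is independent of $(Y_u)_{u\le t}$ for each $t$. The leading example is the GARCH$(1,1)$ model
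\begin{equation}\label{garch}
\sigma_t=\sqrt{\alpha_0+(\alpha_1\epsilon_t^2+\beta_1)\sigma_{t-1}^2},\qquad \zeta_t=\sigma_t\epsilon_{t+1},\qquad t\in\mathbb Z,
\end{equation}
with $Y_t=\sigma_t$ and $X_t=\zeta_t$. Suppose that $P(|Y_0|>u)=u^{-\alpha}L(u)$ with $L$ slowly varying. The main result of \cite[Section~4]{EFJS} gives conditions under which, for fixed $m$ and $n$,
\begin{equation}\label{fixed}
\mathcal L\Big(\frac{Y_{-m}}x,\dots,\frac{Y_{s+n}}x\;\Big|\;|X_0|>x\Big)\overset{w}{\Rightarrow}\mathcal L(Z_{-m},\dots,Z_{s+n}),\qquad x\to\infty,
\end{equation}
where $(Z_t)$ moves as a multiplicative random walk, the tail chain, before time $0$ and after time $s$.

Relation \eqref{fixed} only describes values of order $x$. In \eqref{garch}, however, the rise and the decay of the volatility each take a time of order $\log x$, and for almost all of this time $\sigma_t$ is large but much smaller than $x$. We ask whether $Y_t/(xZ_t)$ can be kept close to one throughout this excursion.

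Tail chains go back to \cite{smith}, and their backward part to \cite{segers}. Later work treats multivariate chains \cite{JS}, general kernels and normings \cite{RZ,PSTB} and Banach spaces \cite{DM}, again on fixed windows. Cluster limit theorems \cite{BS,BPS} allow growing blocks, but do not distinguish values of order $o(x)$ from zero. Closest to our question is the large deviation literature, where it is a classical idea that a high level is reached along an exponentially tilted walk. See \cite{asmussen} for random walks and queues, \cite{BK,korshunov} for tail probabilities of asymptotically homogeneous chains, and \cite{BCDZ} for a central limit theorem for passage times of perpetuities. For affine recursions with nonnegative matrices under Kesten-type conditions, \cite{CM} gives weak limit theorems for the conditioned path and for the empirical law of its logarithmic increments. To our knowledge, neither a pathwise approximation of the whole excursion in the model \eqref{model} nor an exact criterion for its validity has been given.

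In Section~\ref{s:limit} we recall the assumptions of \cite{EFJS} and construct $(Z_t)$ together with its innovations. Section~\ref{s:windows} contains our main result, Proposition~\ref{main}. With no further assumption on the model, it gives the failure probability of the best coupling on growing windows, and it contains \eqref{fixed}. In Section~\ref{s:level} we evaluate it for the excursion above a level $b$ and obtain
\[
\lambda\,\big(1-L(b)/L(x)\big)+o(1),
\]
where $\lambda$ is the probability that the past of $(Z_t)$ never vanishes, cf.\ Proposition~\ref{level}. Heuristically, a given block of innovations multiplies a large state by some factor $1/r$. It leads to a value of order $x$ if the chain was of order $xr$ beforehand, and by stationarity this has probability of order $x^{-\alpha}r^{-\alpha}L(xr)$. The factor $r^{-\alpha}$ is the tilt that defines the backward tail chain. What remains is a likelihood ratio $L(xr)/L(x)$, which is invisible on fixed windows. Section~\ref{s:garch} treats the GARCH$(1,1)$ case.

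\section{Construction of the Limit Process}\label{s:limit}

Let $\pi$ be the law of $Y_0$, put $\bar F(u)=P(|Y_0|>u)$ and $\sign(0)=1$. The following conditions are those of \cite{EFJS}, except that we need neither tail balance of $X_0$ nor any continuity in the innovations.

\begin{condition}\label{c1}
For some $\alpha>0$ the function $L(u)=u^\alpha\bar F(u)$ is slowly varying, and the limits
\[
p_i=\lim_{u\to\infty}\frac{P(iY_0>u)}{\bar F(u)},\quad i=\pm1,\qquad C=\lim_{x\to\infty}\frac{P(|X_0|>x)}{\bar F(x)}\in(0,\infty)
\]
exist.
\end{condition}

\begin{condition}\label{c2}
There are functions $\phi$ and $\psi$ such that, for all $e\in\mathbb S$, $v\in\mathbb S^s$ and $w(u)\to w\in\mathbb R$, as $u\to\infty$,
\[
\frac{\Phi(uw(u),e)}u\to\phi_e(w):=w\phi(e,\sign w),\qquad \frac{\Psi(uw(u),v)}u\to\psi_v(w):=w\psi(v,\sign w).
\]
\end{condition}

\begin{condition}\label{c3}
The law of $(Y_0,\dots,Y_s)/x$ given $|X_0|>x$ converges weakly to the law of a vector $(Z_0,\dots,Z_s)$.
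\end{condition}

The convergence in Condition~\ref{c2} is necessarily uniform in $w\in[-1,1]$. Using this for $|y|\le u$, and the convergence at $w=\pm1$ for $|y|>u$, we get
\begin{equation}\label{unif}
\lim_{u\to\infty}\sup_{y\in\mathbb R}\frac{|\Phi(y,e)-\phi_e(y)|}{\max(u,|y|)}=0,\qquad
\lim_{u\to\infty}\sup_{y\in\mathbb R}\frac{|\Psi(y,v)-\psi_v(y)|}{\max(u,|y|)}=0.
\end{equation}
We write
\[
I=\{i:p_i>0\},\quad a_i(e)=|\phi_e(i)|,\quad c_i(v)=|\psi_v(i)|,\quad \nu(dz)=p_{\sign z}\,\alpha|z|^{-\alpha-1}dz .
\]
Dividing $P(jY_1>u)=\int P(j\Phi(Y_0,e)>u)\,\mu(de)$ by $\bar F(u)$ and applying Fatou's lemma gives the admissibility inequality of \cite{segers,JS},
\begin{equation}\label{adm}
\sum_{i\in I}p_i\,E\big(j\phi_{\epsilon_1}(i)\big)_+^\alpha\le p_j,\qquad j=\pm1 .
\end{equation}

\begin{lemma}\label{nonzero}
Let Conditions~\ref{c1} and~\ref{c2} hold and let $k\ge0$. The laws of $(Y_{-k},\dots,Y_s)/x$ given $|X_0|>x$ are tight as $x\to\infty$. On $\{z_{-k}\ne0\}$, each weak accumulation point equals the distribution of $(z_{-k},\dots,z_s)$, where $z_t=\phi_{e_t}(z_{t-1})$, under the measure
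\begin{equation}\label{meas}
C^{-1}\1\{|\psi_{(e_1,\dots,e_s)}(z_0)|>1\}\,\nu(dz_{-k})\,\mu(de_{-k+1})\cdots\mu(de_s).
\end{equation}
\end{lemma}

\begin{proof}
Tightness holds because $P(|Y_t|>Kx)/P(|X_0|>x)\to K^{-\alpha}/C$. Let $f$ be bounded and continuous and vanish for $|z_{-k}|\le\delta$. In
\[
E\big[f(Y_{-k}/x,\dots,Y_s/x);\,|X_0|>x\big]\big/\bar F(x)
\]
condition on $\epsilon_{-k+1},\dots,\epsilon_s$. The measures $\pi(x\,\cdot)/\bar F(x)$ converge weakly to $\nu$ on $\{|z|>\delta\}$, and $|\psi_{(e_1,\dots,e_s)}(z_0)|=1$ holds for at most two values of $z_{-k}$. By Condition~\ref{c2} and the extended continuous mapping theorem, the conditional expression converges to the corresponding $\nu$-integral. It is bounded by $\|f\|_\infty\bar F(\delta x)/\bar F(x)$, so dominated convergence completes the proof.
\end{proof}

For $k=0$ the measure \eqref{meas} has mass $C_0/C$, where $C_0=\sum_{i\in I}p_iE\,c_i(\epsilon_1,\dots,\epsilon_s)^\alpha$. In particular, Condition~\ref{c3} is automatic if $C=C_0$, as shown in \cite[Section~3]{EFJS}.

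Now assume Conditions~\ref{c1} to~\ref{c3}. We extend $(Z_0,\dots,Z_s)$ to a process $(Z_t)_{t\in\mathbb Z}$ with innovations $\he_t$. By Lemma~\ref{nonzero}, on $\{Z_0\ne0\}$ we may write
\[
Z_0=J_0W/c_{J_0}(\he_1,\dots,\he_s),\qquad Z_t=\phi_{\he_t}(Z_{t-1}),\quad 1\le t\le s.
\]
Here $P(Z_0\ne0,\,J_0=j,\,(\he_1,\dots,\he_s)\in dv)=C^{-1}p_jc_j(v)^\alpha\mu^{\otimes s}(dv)$, and $W$ is an independent variable with $P(W>w)=w^{-\alpha}$, $w\ge1$. For $t>s$ we always put $Z_t=\phi_{\he_t}(Z_{t-1})$, with new independent $\he_t$ of law $\mu$.

For the past, consider the kernel
\[
Q(j;i,de)=\frac{p_i}{p_j}\big(j\phi_e(i)\big)_+^\alpha\,\mu(de),\qquad i,j\in I,
\]
which has mass at most one by \eqref{adm}. On $\{Z_0\neq 0\}$ draw $(J_k,\he_{-k+1})$ from $Q(J_{k-1};\cdot)$, successively for $k=1,2,\dots$. With the missing probability this \emph{backward chain} is killed. Let $\kappa\in\{1,2,\dots,\infty\}$ be the step at which this happens, and let $\kappa=0$ if $Z_0=0$. Put
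\[
R_k=\prod_{l=1}^k a_{J_l}(\he_{-l+1})^{-1},\qquad Z_{-k}=|Z_0|R_kJ_k,\qquad 0\le k<\kappa,
\]
and $R_k=Z_{-k}=0$ for $k\ge\kappa$. Then $Z_{-k+1}=\phi_{\he_{-k+1}}(Z_{-k})$ for $1\le k<\kappa$. The kernel $Q$ is the adjoint transition law of \cite{segers} with the innovation retained, so $(Z_t)$ is the limit process of \cite{EFJS}.

A \emph{record of length $k\ge0$} is a tuple $\xi=(j_0,\dots,j_k;e_{-k+1},\dots,e_s)\in I^{k+1}\times\mathbb S^{k+s}$ with
\[
j_{l-1}\phi_{e_{-l+1}}(j_l)>0,\quad 1\le l\le k,\qquad\text{and}\qquad c=c(\xi):=c_{j_0}(e_1,\dots,e_s)>0 .
\]
Put $r_l=r_l(\xi)=\prod_{n=1}^l a_{j_n}(e_{-n+1})^{-1}$. Multiplying the kernels, we see that on $\{k<\kappa\}$ the record $(J_0,\dots,J_k;\he_{-k+1},\dots,\he_s)$ is independent of $W$ and has the possibly defective law
\begin{equation}\label{H}
H(d\xi)=C^{-1}p_{j_k}(c/r_k)^\alpha\,\mu(de_{-k+1})\cdots\mu(de_s).
\end{equation}

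\begin{proposition}[{\cite[Section~4]{EFJS}}]\label{efjs}
Under Conditions~\ref{c1} to~\ref{c3}, relation \eqref{fixed} holds for all $m,n\ge0$.
\end{proposition}

We include a short proof, since our conditions are slightly weaker.

\begin{proof}
On $\{k<\kappa\}$ we have $Z_{-k}=j_kr_kW/c$. By \eqref{adm}, the measure \eqref{meas} does not charge paths on which one of $z_{-k},\dots,z_0$ has a sign outside $I$. Hence \eqref{H} and Lemma~\ref{nonzero} show that $\mathcal L(Z_{-k},\dots,Z_s)$ agrees with every accumulation point on $\{z_{-k}\ne0\}$. Two laws that agree on this set and give the same distribution to $(z_{-k+1},\dots,z_s)$ are equal. Induction on $k$, starting from Condition~\ref{c3}, settles the case $n=0$. The case $n>0$ follows from Condition~\ref{c2}, since the conditioning does not affect $(\epsilon_t)_{t>s}$.
\end{proof}

By stationarity and Proposition~\ref{efjs}, every nonzero $Z_t$ has its sign in $I$ almost surely.

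\section{Approximation on Growing Windows}\label{s:windows}

Throughout this section Conditions~\ref{c1} to~\ref{c3} hold. A \emph{coupling} is a joint realization of the limit process and of $(Y_t,\epsilon_t)_{t\in\mathbb Z}$, the latter with its conditional law given $|X_0|>x$. A \emph{window} is a pair of integer-valued or infinite random times $S\ge0$ and $T\ge s$ that are functions of the limit process and its innovations.

\begin{definition}\label{agree}
For $\eta\in(0,1)$, let $\rho_x^\eta(S,T)$ be the infimum over all couplings of the probability that at least one of the following fails:
\begin{itemize}
\item[(A1)] $|Y_t/x-Z_t|\le\eta$ for all $|t|\le1/\eta$;
\item[(A2)] $|Y_t/(xZ_t)-1|\le\eta$ for all $-S\le t\le T$ with $Z_t\ne0$;
\item[(A3)] if $\kappa=\infty$, then $\epsilon_t=\he_t$ for all $t>-S$.
\end{itemize}
\end{definition}

Relation \eqref{fixed} says exactly that (A1) can be achieved with probability tending to one for every $\eta$. Requirement (A2) controls the relative error on the whole window, and (A3) is an approximation of the innovations in total variation. Clearly,
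\begin{equation}\label{mono}
\rho_x^\eta(S,T)\le\rho_x^\eta(S',T')+P(S>S'\text{ or }T>T').
\end{equation}

The error made in one step when $\Phi$ is replaced by its limit is measured by
\[
\Delta_i(u,e)=\min\Big(1,\ \sup_{y:\,\sign y=i}\frac{|\Phi(y,e)-\phi_e(y)|}{a_i(e)\max(u,|y|)}\Big),\qquad u>0,
\]
with $\Delta_i(u,e)=0$ if $a_i(e)=0$. This function is universally measurable, which suffices below. By \eqref{unif} and the definition,
\begin{equation}\label{scale}
\lim_{u\to\infty}\Delta_i(u,e)=0,\qquad \Delta_i(Ku,e)\le\Delta_i(u,e)\le K\Delta_i(Ku,e),\quad K\ge1 .
\end{equation}

\begin{definition}\label{admissible}
A family of windows $(S_x,T_x)$ is \emph{admissible} if, as $x\to\infty$,
\begin{itemize}
\item[(W1)] $S_x$ is a stopping time of the backward chain $J_0,(J_1,\he_0),(J_2,\he_{-1}),\dots$ with $\min(S_x,\kappa)<\infty$ a.s., and $S_x\to\infty$ in probability;
\item[(W2)] $xR_{S_x}\to\infty$ in probability on $\{\kappa=\infty\}$;
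\item[(W3)] in probability,
\[
\sum_{1\le k\le S_x,\ k<\kappa}\Delta_{J_k}(xR_k,\he_{-k+1})+\sum_{s\le t<T_x,\ Z_t\ne0}\Delta_{\sign Z_t}(x|Z_t|,\he_{t+1})\to0 .
\]
\end{itemize}
\end{definition}

These requirements involve the law of the limit process only, and not that of the conditioned series. We can now state the main result.

\begin{proposition}\label{main}
Let Conditions~\ref{c1} to~\ref{c3} hold and let $(S_x,T_x)$ be admissible. Then for every $\eta\in(0,1)$, as $x\to\infty$,
\begin{equation}\label{mainformula}
\rho_x^\eta(S_x,T_x)=E\Big[\Big(1-\frac{L(xR_{S_x})}{L(x)}\Big)_+;\ \kappa=\infty\Big]+o(1).
\end{equation}
\end{proposition}

We prepare the proof by two lemmas. The first is a deterministic estimate of Gronwall type.

\begin{lemma}\label{orbit}
Let $z_l=\phi_{e_l}(z_{l-1})$ and $y_l=\Phi(y_{l-1},e_l)$ for $1\le l\le n$, with $z_0,\dots,z_n\ne0$. Put $q_l=y_l/z_l$ and suppose that
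\[
d:=\sum_{l=1}^n\Delta_{\sign z_{l-1}}(|z_{l-1}|,e_l)<\tfrac12 .
\]
If $\sign y_l=\sign z_l$ for $0\le l\le n$, then
\begin{equation}\label{gronwall}
|q_l-q_0|\le2d\max(1,q_0),\qquad 0\le l\le n .
\end{equation}
The assumption on the signs holds whenever $q_0>2d$.
\end{lemma}

\begin{proof}
Let $d_l<1$ be the $l$-th summand of $d$. If the signs agree at time $l-1$, then $\phi_{e_l}(y_{l-1})=q_{l-1}z_l$, and so
\[
|q_l-q_{l-1}|=|\Phi(y_{l-1},e_l)-\phi_{e_l}(y_{l-1})|/|z_l|\le d_l\max(1,q_{l-1}).
\]
Thus, if they agree at all times before $l$, then $\max(1,q_r)\le \exp(d)\max(1,q_0)\le2\max(1,q_0)$ for $r\le l$, and summation gives \eqref{gronwall} at time $l$. If $q_0>2d$, this bound implies $q_l>0$, and the last claim follows by induction.
\end{proof}

The second lemma identifies the likelihood ratio between the conditioned series and the limit process. Let $\mathcal R_x$ be the set of records, of any length $k$, along which $S_x=k$. The restriction $H_x$ of $H$ to $\mathcal R_x$ is the law, on $\{S_x<\kappa\}$, of the record $\hat\xi$ of length $S_x$ of the limit process. By (W1),
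\begin{equation}\label{events}
\{\kappa=\infty\}\subset\{S_x<\kappa\}\ \text{ a.s.},\qquad P(S_x<\kappa<\infty)\to0 .
\end{equation}
Since $S_x$ is a stopping time, at most one of the tuples
\[
(\sign Y_0,\dots,\sign Y_{-k};\epsilon_{-k+1},\dots,\epsilon_s),\qquad k\ge0,
\]
belongs to $\mathcal R_x$. If there is one, call it $\xi^Y$ and put $W^Y=c(\xi^Y)|Y_0|/x$. For a record of length $k$ let $\ell_x(\xi)=L(xr_k)/L(x)$. Convergence in measure under a measure that depends on $x$ means that deviations larger than any fixed $\delta>0$ have mass tending to zero.

\begin{lemma}\label{density}
Let $(S_x,T_x)$ be admissible and $w\ge0$. Then
\[
P(\xi^Y\in d\xi,\ W^Y\ge w\mid|X_0|>x)=g_x(\xi,w)\,H_x(d\xi),
\]
where $g_x(\xi,w)/\ell_x(\xi)\to\max(1,w)^{-\alpha}$ in $H_x$-measure.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathcal R_x$ of length $k$ and put $v=(e_1,\dots,e_s)$. Let $B$ be the set of starting points $y_{-k}$ whose orbit $y_t=\Phi(y_{t-1},e_t)$ satisfies
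\[
\sign y_{-l}=j_l\ \ (0\le l\le k),\qquad c|y_0|\ge wx,\qquad |\Psi(y_0,v)|>x .
\]
For each $k$, the variable $Y_{-k}$ has law $\pi$ and is independent of the later innovations. Comparing with \eqref{H} and using $\ell_x=r_k^\alpha\bar F(xr_k)/\bar F(x)$, we find that the density exists and that
\begin{equation}\label{ratio}
\frac{g_x(\xi,w)}{\ell_x(\xi)}=\frac{C\bar F(x)}{P(|X_0|>x)}\cdot\frac{\pi(B)}{p_{j_k}c^\alpha\bar F(xr_k)} .
\end{equation}

We show that $B$ is almost a half-line. The points $z_{-l}=j_lxr_l/c$, $0\le l\le k$, satisfy $z_t=\phi_{e_t}(z_{t-1})$. Put
\begin{equation}\label{dx}
d_x(\xi)=\sum_{l=1}^k\Delta_{j_l}(xr_l/c,e_{-l+1}).
\end{equation}
Fix $\delta\in(0,1/8)$. Call $\xi$ \emph{good} if $d_x(\xi)\le\delta$ and $|\Psi(y,v)-\psi_v(y)|\le\delta\max(x,c|y|)$ for all $y$. Under $H_x$ the law of $(j_0,v)$ is dominated by a fixed finite measure, so $c$ is tight in $(0,\infty)$. By (W3) and \eqref{scale}, $d_x\to0$ in $H_x$-measure. Together with \eqref{unif}, this shows that the records that are not good have $H_x$-mass tending to zero.

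Let $\xi$ be good, and put $\bar w=\max(1,w)$ and $q_t=y_t/z_t$. If $y_0$ has sign $j_0$, then $q_0=c|y_0|/x$ and
\[
\big|\,|\Psi(y_0,v)|/x-q_0\big|\le\delta\max(1,q_0).
\]
Suppose that $q_{-k}>(1+8\delta)\bar w$. By Lemma~\ref{orbit} the orbit has the required signs, and $q_0\ge(1-2\delta)q_{-k}>\bar w$. Moreover, $|\Psi(y_0,v)|/x>(1-3\delta)(1+8\delta)>1$. Hence $y_{-k}\in B$.

Conversely, let $y_{-k}\in B$. Then $q_0\ge w$ and $q_0>1-\delta$, so $q_0\ge(1-\delta)\bar w$. If we had $q_{-k}\le(1-8\delta)\bar w$, then \eqref{gronwall} would give $q_0\le(1-6\delta)\bar w$, a contradiction. Therefore
\[
\{y:j_ky>(1+8\delta)\bar w\,xr_k/c\}\subset B\subset\{y:j_ky>(1-8\delta)\bar w\,xr_k/c\}.
\]

By (W2) and \eqref{events}, $xr_k\to\infty$ in $H_x$-measure. Since $c$ is tight, Condition~\ref{c1} and the uniform convergence theorem for regularly varying functions \cite{BGT} show that \eqref{ratio} lies between two quantities that converge in measure to $((1\pm8\delta)\bar w)^{-\alpha}$. Let $\delta\to0$.
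\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Put $h_x=\int\min(1,g_x(\xi,0))\,H_x(d\xi)$. Note that
\begin{equation}\label{minineq}
|\min(1,t\ell)-\min(1,\ell)|\le|t-1|,\qquad t,\ell\ge0 .
\end{equation}
Lemma~\ref{density} and \eqref{events} therefore give $h_x=E[\min(1,\ell_x(\hat\xi));\kappa=\infty]+o(1)$, and we have to show that
\begin{equation}\label{toshow}
1-\rho_x^\eta(S_x,T_x)=P(\kappa<\infty)+h_x+o(1).
\end{equation}
If $\kappa=\infty$ and (A2) and (A3) hold, then $\xi^Y=\hat\xi$, because $\eta<1$ forces the signs to agree. Under any coupling, $P(\xi^Y=\hat\xi)$ is at most the mass $h_x$ of the minimum of the two laws. This proves ``$\le$'' in \eqref{toshow}.

For the converse we first consider the processes up to time $s$. A \emph{partial coupling} is a measure whose marginals are dominated by their two laws. It can be completed to a coupling by adding the normalized product of the two remainders. Fix an integer $N\ge1/\eta$ and $\delta>0$. We construct one partial coupling for the surviving paths and one for the killed paths.

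\emph{Surviving paths.} Draw a common record $\xi=\xi^Y=\hat\xi$ from $\min(1,g_x(\xi,0))H_x(d\xi)$. Given $\xi$, generate $W^Y$ and $W$ from their conditional laws by applying the two quantile functions to one uniform variable. Then draw the rest of each process from its conditional law. This defines a partial coupling of mass $h_x$.

By Lemma~\ref{density}, the conditional survival function $g_x(\xi,w)/g_x(\xi,0)$ of $W^Y$ converges in measure, for each $w$, to that of $W$. The latter is continuous and strictly decreasing on $[1,\infty)$. Hence every quantile converges in measure, and so $W^Y-W\to0$ in measure.

Let $z_t$ and $d_x$ be as in \eqref{dx} and the preceding line, and put $q_t=Y_t/z_t$. Then $xZ_t=Wz_t$ and $q_0=W^Y$. If $d_x\le1/4$, Lemma~\ref{orbit} gives first $q_{-S_x}\le\max(1,2W^Y)$ and then
\[
|q_t-W^Y|\le4d_x\max(1,2W^Y),\qquad -S_x\le t\le0 .
\]
Consequently,
\begin{equation}\label{past}
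\max_{-S_x\le t\le0}|Y_t/(xZ_t)-1|\to0\quad\text{in measure.}
\end{equation}
The innovations at times $1,\dots,s$ are shared, and the law of the limit process does not depend on $x$. Hence \eqref{unif} gives $Y_t/x-Z_t\to0$ in measure, successively for $t=1,\dots,s$.

Let $\Gamma_1$ be the restriction of this partial coupling to $\{S_x\ge N,\ |Y_{-N}|>\delta x\}$. Under $\Gamma_1$ we have $Z_{-N}\ne0$. By \eqref{past} and (W1), its mass is at least $h_x-P(0<|Z_{-N}|\le2\delta)-o(1)$.

\emph{Killed paths.} By Proposition~\ref{efjs} there are couplings under which $\max_{-N\le t\le s}|Y_t/x-Z_t|\to0$ in probability. Let $\Gamma_2$ be the restriction of such a coupling to $\{Z_{-N}=0,\ |Y_{-N}|\le\delta x\}$. Its mass tends to $P(\kappa\le N)$. Under $\Gamma_2$ we have $Z_t=0$ for all $t\le-N$, and (A3) is void.

\emph{Combination.} For each of the two processes, the marginals of $\Gamma_1$ and $\Gamma_2$ live on disjoint sets. Therefore $\Gamma=\Gamma_1+\Gamma_2$ is a partial coupling. Extend it beyond time $s$ by giving both processes the same new innovations $\epsilon_t=\he_t$, $t>s$.

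Under $\Gamma$, requirement (A3) holds by construction. By \eqref{unif}, $Y_t/x-Z_t\to0$ in measure for each fixed $t\ge-N$, which gives (A1) outside a set of vanishing mass. As the law of $Z_t$ is fixed, it also gives $Y_t/(xZ_t)\to1$ in measure on $\{Z_t\ne0\}$. Together with \eqref{past}, this yields (A2) for $t\le s$ outside a set of vanishing mass.

It remains to check (A2) for $t>s$. If $Z_s=0$, there is nothing to prove. Otherwise apply Lemma~\ref{orbit} to the orbits started from $Y_s$ and $xZ_s$. Here $q_0\to1$ in measure, and $d$ is bounded by the second sum in (W3). Thus $Y_t/(xZ_t)\to1$ in measure, uniformly over all $s\le t\le T_x$ with $Z_t\ne0$.

Completing $\Gamma$ to a coupling, we conclude that
\[
1-\rho_x^\eta(S_x,T_x)\ge h_x+P(\kappa\le N)-P(0<|Z_{-N}|\le2\delta)-o(1).
\]
Letting first $\delta\to0$ and then $N\to\infty$ proves \eqref{toshow}.
\end{proof}

\begin{remark}
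Admissible windows always exist. For fixed $k$ and the window $(k,s+k)$, both (W2) and (W3) hold, and $L(xR_k)/L(x)\to1$ on $\{\kappa=\infty\}$. By a diagonal argument this remains true if $k=k(x)$ tends to infinity slowly enough. Then \eqref{mainformula} tends to zero, and (A1) alone gives \eqref{fixed}. Where $Z_t=0$, nothing beyond (A1) is claimed.
\end{remark}

\begin{remark}\label{sequences}
All statements and proofs, here and below, apply equally when $x$ runs through a sequence. Condition~\ref{c3} is then needed only along that sequence. By Lemma~\ref{nonzero}, it can always be achieved by passing to a subsequence.
\end{remark}

\section{The Excursion above an Intermediate Level}\label{s:level}

We now determine how far the windows may grow. For a level $b>0$ put
\[
S(b)=\inf\{k\ge0:0<x|Z_{-k}|\le b\},\qquad T(b)=\inf\{t\ge s:0<x|Z_t|\le b\},
\]
with $\inf\emptyset=\infty$, and let $\lambda=P(\kappa=\infty)$. Let $M_t=\phi_{\epsilon_t}(M_{t-1})$, $t\ge1$, be the forward tail chain of the hidden series, started from an independent $M_0$ with $P(M_0=i)=p_i$. If $E|M_1|^\alpha=1$, then \eqref{adm} holds with equality, and $\lambda=C_0/C$.

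\begin{condition}\label{c4}
$M_t\to0$ in probability as $t\to\infty$, and $E|M_1|^\alpha\log^+|M_1|<\infty$.
\end{condition}

The first part ensures that the excursion ends. The second is the usual moment assumption of \cite{kesten,goldie}. The rate of convergence in Condition~\ref{c2} enters through
\[
D(u)=\sum_{i\in I}E\big[(1+a_i(\epsilon_1)^\alpha)\,\Delta_i(u,\epsilon_1)\big].
\]
By \eqref{adm}, \eqref{scale} and dominated convergence, $D(u)$ always decreases to zero.

\begin{proposition}\label{level}
Let Conditions~\ref{c1} to~\ref{c4} hold. Let $b=b(x)\to\infty$ with $b/x\to0$ and
\begin{equation}\label{rate}
\int_b^xD(u)\,\frac{du}u\to0 .
\end{equation}
Then for every $\eta\in(0,1)$,
\begin{equation}\label{levelformula}
\rho_x^\eta\big(S(b),T(b)\big)=\lambda\Big(1-\frac{L(b)}{L(x)}\Big)+o(1).
\end{equation}
\end{proposition}

The proof uses a bound on occupation times of a kind familiar from renewal theory.

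\begin{lemma}\label{green}
Let Conditions~\ref{c1} to~\ref{c4} hold, and let $(U_k)_{k\ge0}$ be either $(R_k)$ or $(|Z_{s+k}|)$. Then $U_k\to0$ a.s. There is $G<\infty$ such that for all $\theta>0$, all $0<u_1<u_2\le\infty$ and all nonincreasing $f\ge0$,
\[
E\sum_{k\ge0}f(\theta U_k)\1\{u_1\le\theta U_k\le u_2\}\le G\int_{u_1/2}^{u_2}f(u)\,\frac{du}u .
\]
\end{lemma}

\begin{proof}
Iterating \eqref{adm} gives $E|M_k|^\alpha\le1$. By uniform integrability,
\[
m_k:=\max_{i\in I}E\big(|M_k|^{\alpha/2}\mid M_0=i\big)\to0 .
\]
The Markov property and homogeneity give $m_{k+l}\le m_km_l$, so $\sum_km_k<\infty$. By the definition of $Q$,
\[
E\big(R_k^{\alpha/2}\mid J_0=j\big)\le p_j^{-1}E|M_k|^{\alpha-\alpha/2}\le p_j^{-1}m_k,\qquad j\in I.
\]
Thus $U_k\to0$ a.s.\ in both cases.

Apply the strong Markov property at the first visit of $\theta U_k$ to $[u,2u]$. A later visit requires a ratio of at least $1/2$ to the value at that time. By Markov's inequality and the bounds above, the expected number of visits is bounded uniformly in $u$ and $\theta$. Since $f(y)\log2\le\int f(u)\1\{u\le y\le2u\}\,du/u$, the claim follows from Fubini's theorem.
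\end{proof}

\begin{proof}[Proof of Proposition~\ref{level}]
We first show that $(S',T(b))$ is admissible, where
\[
S'=S'(b)=\inf\{k\ge0:0<xR_k\le b\}.
\]
Property (W1) holds because $R_k\to0$ and $b/x\to0$.

Let $p_*=\min_{i\in I}p_i$. Each $Q(j;\cdot)$ is dominated by the finite measure $Q^*(i,de)=p_*^{-1}a_i(e)^\alpha\mu(de)$ on $I\times\mathbb S$. Put $\bar Q(w)=Q^*\{(i,e):a_i(e)>w\}$. For $x>b$ and $K>1$, Lemma~\ref{green} gives
\begin{equation}\label{overshoot}
P(S'<\infty,\ xR_{S'}<b/K)\le E\sum_{k\ge0}\bar Q(KxR_k/b)\1\{xR_k\ge b\}\le G\int_{K/2}^\infty\bar Q(w)\,\frac{dw}w .
\end{equation}
By Condition~\ref{c4}, the right-hand side tends to zero as $K\to\infty$. This proves (W2). It also shows that $L(xR_{S'})/L(b)\to1$ in probability on $\{\kappa=\infty\}$.

For (W3), recall that $\sup_kR_k$ and $\sup_{t\ge s}|Z_t|$ are finite. Together with \eqref{overshoot}, this shows that all first arguments of $\Delta$ in (W3) lie in $[b/K,Kx]$, outside an event whose probability is small for large $K$, uniformly in $x$. Keep only the terms with such arguments. Conditioning each term on the previous step, we bound the mean of the first sum by
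\[
\int E\sum_{k\ge0}\Delta_i\Big(\frac{xR_k}{a_i(e)},e\Big)\1\Big\{\frac bK\le\frac{xR_k}{a_i(e)}\le Kx\Big\}\,Q^*(di,de)\le\frac G{p_*}\int_{b/(2K)}^{Kx}D(u)\,\frac{du}u .
\]
Here Lemma~\ref{green} was used with $\theta=x/a_i(e)$. The same bound holds for the second sum, because its $t$-th term has conditional mean at most $D(x|Z_t|)$. The last integral exceeds the one in \eqref{rate} by at most $2\log(2K)D(b/(2K))$, so it tends to zero. This proves (W3).

Proposition~\ref{main} and \eqref{minineq} now yield
\begin{equation}\label{pluspart}
\rho_x^\eta\big(S'(b),T(b)\big)=\lambda\big(1-L(b)/L(x)\big)_++o(1).
\end{equation}
The assumptions on $b$ are unaffected by constant factors, and $L$ is slowly varying. So \eqref{pluspart} also holds with $S'(Kb)$ or $S'(b/K)$ on the left. If $Z_0=0$ or $1/K\le|Z_0|\le K$, then $S'(Kb)\le S(b)\le S'(b/K)$. Using \eqref{mono} and letting $K\to\infty$, we may therefore replace $S'(b)$ by $S(b)$ in \eqref{pluspart}.

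It remains to remove the positive part, that is, to show that
\begin{equation}\label{Lmono}
\limsup_{x\to\infty}L(b)/L(x)\le1\qquad\text{if }\lambda>0 .
\end{equation}
If $\lambda>0$, the finite chain $(J_k)$ has a closed class from which it is never killed. Take $j$ in this class and consider the observation $(jY_t)_+$ in place of $X_t$. It satisfies Conditions~\ref{c1} to~\ref{c4} with $C=C_0=p_j$ and the same $D$, and its limit process has $\kappa=\infty$ a.s. For this observation and $S_x=S'(b)$, the measure $H_x$ is a probability measure. By Lemma~\ref{density} and \eqref{overshoot}, $g_x(\xi,0)L(x)/L(b)\to1$ in $H_x$-probability. Since $\int g_x(\xi,0)H_x(d\xi)\le1$, relation \eqref{Lmono} follows.
\end{proof}

If the rate is integrable, as is customary for asymptotically homogeneous chains \cite{BK,korshunov}, every level is allowed and we obtain a dichotomy.

\begin{corollary}\label{dichotomy}
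Let Conditions~\ref{c1} to~\ref{c4} hold and suppose that
\begin{equation}\label{dini}
\int_1^\infty D(u)\,\frac{du}u<\infty .
\end{equation}
If $\lambda>0$, then $L(\infty)=\lim_{u\to\infty}L(u)$ exists in $(0,\infty]$. Moreover, for every $\eta\in(0,1)$:
\begin{itemize}
\item[(i)] If $\lambda=0$ or $L(\infty)<\infty$, then $\rho_x^\eta(S(b),T(b))\to0$ for every $b\to\infty$ with $b/x\to0$.
\item[(ii)] Otherwise $\rho_x^\eta(S(b),T(b))\to1$ whenever $b\to\infty$ slowly enough.
\end{itemize}
\end{corollary}

\begin{proof}
Under \eqref{dini}, condition \eqref{rate} holds for every $b\to\infty$. Let $\lambda>0$. If $\liminf L=0$ or $\liminf L<\limsup L$, there are sequences $b_n\to\infty$ and $x_n$ with $b_n/x_n\to0$ and $\liminf_nL(b_n)/L(x_n)>1$. This contradicts \eqref{Lmono}, cf.\ Remark~\ref{sequences}. Both (i) and (ii) now follow from \eqref{levelformula}.
\end{proof}

\begin{remark}\label{bounded}
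Suppose that $|\Phi(y,e)-\phi_e(y)|\le B(e)$ for all $y$ with $\sign y\in I$. Then $\Delta_i(u,e)\le\min(1,B(e)/(a_i(e)u))$ for $i\in I$, and \eqref{dini} holds as soon as
\[
E\Big[(1+a_i(\epsilon_1)^\alpha)\log^+\frac{B(\epsilon_1)}{a_i(\epsilon_1)};\ a_i(\epsilon_1)>0\Big]<\infty,\qquad i\in I .
\]
A bound $B(e)$ of this kind is available for the GARCH, GJR-GARCH and SR-SARV models listed in \cite[Section~2]{EFJS}.
\end{remark}

The next lemma, proved in the Appendix, shows that the range of levels in \eqref{rate} cannot be enlarged in general.

\begin{lemma}\label{sharp}
Let $r:[0,\infty)\to(0,1/2]$ be continuous and nonincreasing with limit $0$, and let $ur(u)$ be nondecreasing. There is a model that satisfies Conditions~\ref{c1} to~\ref{c4}, with $D(u)=\frac32r(u)+O(u^{-1}\log u)$, and has the following property. If $b\to\infty$, $b/x\to0$ and \eqref{levelformula} holds for all $\eta\in(0,1)$, then \eqref{rate} holds.
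\end{lemma}

\section{Application to GARCH$(1,1)$ Processes}\label{s:garch}

Consider \eqref{garch} with standard normal innovations, $\alpha_0,\alpha_1>0$ and $\beta_1\ge0$. Put $A=(\alpha_1\epsilon_1^2+\beta_1)^{1/2}$ and assume $E\log A<0$, so that a stationary solution exists. Let $\alpha$ be the positive root of $EA^\alpha=1$. By the Kesten--Goldie theorem \cite{kesten,goldie}, $L(u)=u^\alpha P(\sigma_0>u)$ converges to a positive finite constant.

We check the conditions. Since $L$ is bounded, dominated convergence gives Condition~\ref{c1} with $I=\{1\}$ and $C=E|\epsilon_1|^\alpha$. Condition~\ref{c2} holds with $a_1(e)=(\alpha_1e^2+\beta_1)^{1/2}$ and $c_1(e)=|e|$. Hence $C=C_0$, which gives Condition~\ref{c3} and $\lambda=1$. Condition~\ref{c4} follows from $E\log A<0$ and the moments of the normal law. Finally, Remark~\ref{bounded} applies with $B=\sqrt{\alpha_0}$.

The innovations $\he_t$ are independent. With respect to the standard normal law they have density $a_1(e)^\alpha$ for $t\le0$, density $|e|^\alpha/C$ for $t=1$, and density $1$ for $t\ge2$. The drifts and variances of the logarithmic walks are the positive numbers
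\[
\gamma_-=EA^\alpha\log A,\quad v_-^2=EA^\alpha(\log A)^2-\gamma_-^2,\qquad \gamma_+=-E\log A,\quad v_+^2=\operatorname{Var}(\log A).
\]

\begin{proposition}\label{cutoff}
In this model the following hold for every $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] $\rho_x^\eta(S(b),T(b))\to0$ for every $b\to\infty$ with $b/x\to0$.
\item[(ii)] Let $n_-=n_-(x)$ and $n_+=n_+(x)$ be positive integers with
\[
\frac{n_\pm-\gamma_\pm^{-1}\log x}{v_\pm\gamma_\pm^{-3/2}\sqrt{\log x}}\to y_\pm\in[-\infty,\infty].
\]
Then, with $\mathcal N$ standard normal,
\[
\rho_x^\eta(n_-,n_+)\to1-P(\mathcal N>y_-)\,P(\mathcal N>y_+).
\]
The limit is the same if only {\rm(A2)} is required in Definition~\ref{agree}.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is Corollary~\ref{dichotomy}(i). For (ii), note that $(-\log R_k)$ and $(-\log(Z_{1+k}/Z_1))$ are random walks that are independent of each other and of $(Z_0,Z_1)$. Their increments have means $\gamma_-,\gamma_+$ and variances $v_-^2,v_+^2$. The times $S(b)$ and $T(b)-1$ are their first passage times over $\log(xZ_0/b)$ and $\log(xZ_1/b)$.

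For a walk with mean $\gamma>0$ and variance $v^2\in(0,\infty)$, the first passage time over $h\to\infty$ is asymptotically normal with mean $h/\gamma$ and variance $v^2h/\gamma^3$, cf.\ \cite[Chapter~3]{gut}. Conditioning on $(Z_0,Z_1)$, we get
\begin{equation}\label{clt}
P\big(S(b)>n_-,\ T(b)>n_+\big)\to P(\mathcal N>y_-)\,P(\mathcal N>y_+)
\end{equation}
whenever $|\log b|=o(\sqrt{\log x})$.

The upper bound for $\rho_x^\eta(n_-,n_+)$ follows from \eqref{mono}, part (i) and \eqref{clt} with $b=\log x$. For the lower bound, recall that $\sigma_t\ge\sqrt{\alpha_0}$. Thus (A2) implies $xZ_t>\sqrt{\alpha_0}/2$ for $-n_-\le t\le n_+$, and \eqref{clt} applies with $b=\sqrt{\alpha_0}/2$.
\end{proof}

The tail chain is therefore accurate for about $\gamma_-^{-1}\log x$ steps before the extreme return and $\gamma_+^{-1}\log x$ steps after it, and no longer. Under (A2) and (A3), the returns $\zeta_t$ agree with $xZ_t\he_{t+1}$ up to the same relative error.

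The final example shows that the range of validity cannot be read off from the limit in \eqref{fixed}.

\begin{example}
Let $Y_t=A_tY_{t-1}+B_t$ and $X_t=Y_tN_{t+1}$, where the innovation $(A_t,B_t,N_t)$ has independent components. Let $\log A_t$ be normal with mean $-1/2$ and variance $1$, and let $N_t$ be standard normal. Then $EA_t=1$ and $EA_t\log A_t=1/2$, and we take $\alpha=1$.

If $B_t=1$, then $L$ converges to a positive constant by \cite{kesten,goldie}. If instead $P(B_t>u)=1/u$ for $u\ge1$, then \cite[Theorem~1.1]{DK} gives
\[
L(u)\sim\frac1{EA_1\log A_1}\int_0^uP(B_1>w)\,dw\sim2\log u .
\]
In both cases $C=C_0=E|N_1|$ by Breiman's theorem \cite{breiman}. Conditions~\ref{c1} to~\ref{c4} and Remark~\ref{bounded} apply, $\lambda=1$, and $(Z_t)$ has the same law. Nevertheless, for $b=x^\theta$ with $0<\theta<1$, Proposition~\ref{level} shows that $\rho_x^\eta(S(b),T(b))$ tends to $0$ in the first model and to $1-\theta$ in the second.
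\end{example}

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{sharp}.}
Put $h(y)=y(1+r(y))/2$ for $y\ge0$. This is a continuous, strictly increasing function with $y/2\le h(y)\le3y/4$. Let $P(\epsilon_1>u)=1/u$ for $u\ge1$, and take
\[
\Phi(y,e)=\max(h(|y|),e),\qquad \Psi(y,v)=y,\qquad s=1 .
\]
A stationary solution is $Y_t=\sup_{k\ge0}h^k(\epsilon_{t-k})$, where $h^k$ denotes the $k$-th iterate. For $u\ge1$ we have $P(Y_0\le u)=\prod_{k\ge0}(1-1/h^{-k}(u))$. Since $u/h^{-k}(u)\le(3/4)^k$ and $u/h^{-k}(u)\to2^{-k}$, it follows that $\bar F(u)\sim2/u$.

Thus Conditions~\ref{c1} to~\ref{c4} hold with $\alpha=1$, $I=\{1\}$, $a_1=1/2$ and $C=C_0=1$. The kernel $Q$ has mass $1/2$, so $\lambda=0$. Furthermore, $Z_t=2^{-t}W$ for $t\ge0$. The monotonicity assumptions on $r$ give
\[
r(u)\le\Delta_1(u,e)\le r(u)+\min(1,2e/u),
\]
which yields the stated form of $D$.

Suppose that (A2) holds on $[0,T(b)]$, and put $q_t=Y_t/(xZ_t)$. For $0\le t<T(b)$ we have $Y_{t+1}\ge h(Y_t)$ and $Y_t\le2xZ_t$, so $q_{t+1}\ge q_t(1+r(2xZ_t))$. Consequently,
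\[
\frac{1+\eta}{1-\eta}\ge1+\sum_{0\le t<T(b)}r(2xZ_t).
\]
Now $\int_{y/2}^yr(u)\,du/u\le r(y/2)\le4r(2y)$, and the intervals $[xZ_t/2,xZ_t]$, $0\le t<T(b)$, cover $[b,x]$. Hence
\[
\int_b^xr(u)\,\frac{du}u\le\frac{8\eta}{1-\eta}.
\]
This deterministic inequality holds whenever $\rho_x^\eta(S(b),T(b))<1$. As $\lambda=0$, relation \eqref{levelformula} for all $\eta$ therefore forces $\int_b^xr(u)\,du/u\to0$, which is \eqref{rate}. \qed

\end{document}
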